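\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tCR}{\widetilde{CR}}
\newcommand{\tz}{\widetilde\zeta}
\newcommand{\tv}{\widetilde v}
\newcommand{\brho}{\bar\rho}

\title{Tight Prophet Inequalities under Input Subsampling:\\ Revealed Subsequences and Many Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how hard one prophet instance can be when it is subsampled at several rates. Banerjee, Jiang, and Munagala showed that no instance keeps the classical ratio $2$ at two rates $q<p$. Their bound is tight for a gambler who knows the rate but not which items survive.

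We determine the tight two-rate ratio in their other model, where the gambler is told the surviving items. It depends only on $\rho=q/p$ and is strictly smaller than their bound for every pair of rates. For $p=1$ and small $\rho$, the gap below $2$ grows from at most $\rho/2$ to about $\rho\ln(1/\rho)$.

We then allow more rates. In both models, the best simultaneous ratio over all choices of rates is an explicit constant $c_\infty\approx1.648$: every instance has ratio at most $c_\infty+O(1/\ln(p/q))$ at some rate in $[q,p]$, and instances with Pareto tails show that $c_\infty$ cannot be lowered. For each finite set of rates we also determine the frontier of ratios, up to a factor $1+r$ at rate $r$.
\end{abstract}

\section{Introduction}

The prophet inequality guarantees a gambler half of the expected maximum of independent nonnegative random variables~\cite{KS77,SC84}. The instances on which this is tight are carefully balanced, with a sure reward worth exactly as much as a later long shot. Banerjee, Jiang, and Munagala~\cite{BJM} proposed to test the stability of this balance by \emph{subsampling}. Each item is kept independently with probability $r$, and gambler and prophet both play on what remains. An adversary who knows $r$ can still force the ratio $2$. If one instance must serve at two rates $q<p$, however, the smaller of its two ratios is at most an explicit number $\zeta(q,p)<2$.

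They consider two kinds of gambler:
\begin{itemize}
\item \textbf{Revealed subsequence.} The gambler is told which items were kept and plays optimally on them. This is the ordinary prophet problem on the subsampled input.
\item \textbf{Revealed rate.} The gambler knows $r$, and finds out whether an item was kept only on reaching it.
\end{itemize}
They regard the first model as the more natural one, but $\zeta(q,p)$ is shown to be tight only for the second. Their analysis is also specific to two rates. We ask: \emph{How hard can one instance remain when the gambler sees the sample, and when it is tested at many rates?}

\subsection{Our results}

For a set $R$ of rates, the \emph{simultaneous ratio} is the supremum over instances of the smallest competitive ratio at a rate in $R$. We write $\tz(R)$ for it in the revealed-subsequence model and $\zeta(R)$ in the revealed-rate model.

\medskip
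\noindent\textbf{Two rates.}
Theorem~\ref{thm:two} settles the revealed-subsequence model for all $0<q<p\le1$. With $\rho=q/p$,
\[
\tz(q,p)=2-(1-\rho)\phi^{1+1/\rho},
\qquad\text{where}\qquad
(1-\phi)^2=\phi^{1+1/\rho}\bigl(1-(1-\rho)\phi\bigr).
\]
The best previous upper bound was $\zeta(q,p)$, and the new value is always strictly smaller (Corollary~\ref{cor:strict}). Some approximate values follow.
\begin{center}
\begin{tabular}{l|cccc}
$(q,p)$ & $(0.4,0.5)$ & $(0.5,1)$ & $(0.25,1)$ & $(0.1,1)$\\ \hline
previous bound $\zeta(q,p)$~\cite{BJM} & $1.953$ & $1.907$ & $1.916$ & $1.956$\\
tight value $\tz(q,p)$ & $1.951$ & $1.889$ & $1.865$ & $1.892$
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Many rates.}
For $k$ rates, Theorem~\ref{thm:finite} gives an explicit family of hard instances with $k-1$ parameters. In both models, this family describes the frontier of ratios up to a factor $1+r$ at rate $r$, so it becomes exact as the rates are scaled down. Theorem~\ref{thm:all} then determines how much can be gained by adding rates:
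\[
\inf_{R\text{ finite}}\tz(R)=\inf_{R\text{ finite}}\zeta(R)=\lim_{q/p\to0}\zeta([q,p])=c_\infty\approx1.648 .
\]
So every sufficiently wide range of rates contains one at which the gambler earns more than $60\%$ of the prophet's value.

\paragraph{Technical highlights.}
The hard instances of~\cite{BJM} contain items whose survival is valuable information. Splitting such items into many unlikely ones hides this information, but it also lowers the prophet's value at the higher rate. We must show that splitting is nevertheless the adversary's best choice. To do so, we treat the gambler's continuation value as a random process driven by the sample. Its logarithm gives a martingale, and the fluctuations of the martingale are paid for by slack in the prophet's value at the lower rate.

For many rates, we summarize an instance by one concave function, in which the prophet's value and the values of threshold rules are linear. A maximum principle turns upper bounds on the gambler into upper bounds on the prophet. Comparing with step-shaped instances gives the finite frontier, and comparing with a mixture of power laws gives $c_\infty$.

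\subsection{Related work}

\noindent\textbf{Subsampling.}
We build directly on~\cite{BJM}. Besides the models, we take from that paper the idea of cutting each item at its threshold for the higher rate, the parameter $\phi$, and the three-stage form of the two-rate hard instance. That paper also studies ski rental, which we do not consider.

\medskip
\noindent\textbf{Classical comparisons.}
Moving the upper tails of the items into a final long shot goes back to Hill and Kertz~\cite{HK81}. One case of our Lemma~\ref{lem:path} is Hill's inequality~\cite{Hill83} that, for $[0,1]$-valued items, a gambler's value $V$ allows a prophet's value of at most $2V-V^2$.

\medskip
\noindent\textbf{Poisson limits and heavy tails.}
Allaart~\cite{Allaart} studies i.i.d.\ values with Poisson arrivals. Harb~\cite{Harb} develops splitting and Poissonization as general tools, and the threshold estimate~\eqref{eq:threshold} appears in his proof of the classical inequality. Large i.i.d.\ markets with power-law tails were analyzed by Kennedy and Kertz~\cite{KK91} and by Correa, Pizarro, and Verdugo~\cite{CPV21}. Those works assume an extreme-value condition on one fixed distribution. Here the distributions and their order are arbitrary, and power laws emerge as the worst case.

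\section{Instances and Poisson Profiles}

\subsection{Subsampling model}

An \emph{instance} is a finite sequence $X_1,\dots,X_n$ of independent, nonnegative, integrable random variables, not all almost surely zero. For $S\subseteq[n]$, let $\opt(S)=\E\max_{i\in S}X_i$, and let $\val(S)$ be the optimal stopping value of the subsequence indexed by $S$. Both vanish for $S=\emptyset$. Let $S_r$ contain each index independently with probability $r\in(0,1]$, and put
\[
\OPT(r)=\E\,\opt(S_r),\qquad \tv(r)=\E\,\val(S_r).
\]
Both are nondecreasing in $r$. The revealed-rate gambler earns $v(r)=v_1(r)\le\tv(r)$, where
\[
v_{n+1}(r)=0,\qquad v_i(r)=v_{i+1}(r)+r\,\E(X_i-v_{i+1}(r))^+ .
\]
Set $CR(r)=\OPT(r)/v(r)$ and $\tCR(r)=\OPT(r)/\tv(r)$. For nonempty $R\subseteq(0,1]$, define
\[
\tz(R)=\sup_{\text{instances}}\ \inf_{r\in R}\tCR(r)
\ \le\
\zeta(R)=\sup_{\text{instances}}\ \inf_{r\in R}CR(r).
\]
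For $R=\{q,p\}$ we write $\tz(q,p)$ and $\zeta(q,p)$.

We use the facts that $CR(r)\le2$ and that $v(r)/r$ is nonincreasing~\cite[Proposition~1 and Appendix~A]{BJM}. Also, $v$ is strictly increasing. Indeed, for $q<p$ we have $v_i(q)<v_i(p)$ at the last nonzero item, and this persists backward because $t\mapsto t+q\,\E(X_i-t)^+$ is strictly increasing.

\subsection{Profiles and realization}

\begin{definition}[Profile]
A \emph{profile} is a continuous, concave, nondecreasing function $Y:[0,\infty)\to[0,\infty)$ that is not identically zero. For $r>0$ and $w\ge0$, put
\begin{align}
P_Y(r)&=r^2\int_0^\infty e^{-ru}Y(u)\,du
 =rY(0)+\int_0^\infty re^{-ru}Y'(u)\,du,\label{eq:P}\\
K_Y(r,w)&=rY(w)-r^2\int_0^we^{-r(w-u)}Y(u)\,du
 =re^{-rw}Y(0)+\int_0^wre^{-r(w-u)}Y'(u)\,du,\label{eq:K}
\end{align}
and $V_Y(r)=\sup_{w\ge0}K_Y(r,w)$.
\end{definition}

The two forms in each line agree by integration by parts. To interpret them, scan a Poisson process of intensity $r$ on $(0,\infty)$ from right to left. A point at $u$ has value $Y'(u)$, and a long shot of mean $rY(0)$ comes last. The prophet earns $P_Y(r)$, and a gambler who takes the first point to the left of $w$ earns $K_Y(r,w)$.

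By~\eqref{eq:K}, $K_Y(r,w)/r$ is nonincreasing in $r$. On the other hand,
\begin{equation}
K_Y(r,U/r)=re^{-U}Y(0)+\int_0^Ue^{u-U}Y'(u/r)\,du
\label{eq:Kscaled}
\end{equation}
is nondecreasing in $r$. Hence
\begin{equation}
V_Y(r)\text{ is nondecreasing and }V_Y(r)/r\text{ is nonincreasing.}
\label{eq:Vmono}
\end{equation}
In particular $V_Y$ is continuous. Finally, for every constant $a$ and almost every $w$,
\begin{equation}
\frac{d}{dw}\Bigl[e^{rw}\bigl(K_Y(r,w)-a\bigr)\Bigr]=re^{rw}\bigl(Y'(w)-a\bigr).
\label{eq:ode}
\end{equation}

The next two lemmas pass from instances to profiles and back.

\begin{lemma}[Poisson relaxation]
\label{lem:relax}
Every instance has a profile $Y$ with $Y(0)=0$ such that, for all $r\in(0,1]$,
\[
\OPT(r)\le(1+r)P_Y(r)\qquad\text{and}\qquad v(r)\ge V_Y(r).
\]
\end{lemma}

\begin{proof}
Let $\theta_i(x)=\Pr[X_i>x]$, $\Lambda=\sum_i\theta_i$, and $Y(w)=\int_0^\infty\min\{\Lambda(x),w\}\,dx$. This is a profile. Evaluating~\eqref{eq:P} and~\eqref{eq:K} on each function $w\mapsto\min\{\Lambda(x),w\}$ gives
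\[
P_Y(r)=\int_0^\infty\bigl(1-e^{-r\Lambda(x)}\bigr)dx,
\qquad
K_Y(r,w)=e^{-rw}\int_0^\infty\bigl(e^{r\min\{\Lambda(x),w\}}-1\bigr)dx.
\]
Let $F=\prod_i(1-r\theta_i)$, so that $\OPT(r)=\int_0^\infty(1-F)$. We have $1-e^{-r\theta_i}\ge r\theta_i/(1+r)$, and $s\mapsto1-\prod_i(1-sr\theta_i)$ is concave on $[0,1]$. Therefore $1-e^{-r\Lambda}\ge(1-F)/(1+r)$, which is the first claim.

Now put $t=v(r)$. Then $F(t)>0$, since otherwise $r=1$ and some $X_i$ exceeds $t$ almost surely, giving $v(1)>t$. Consider the rule that accepts the first surviving value above $t$. For $x\ge t$, its reward exceeds $x$ with probability
\begin{equation}
\sum_ir\theta_i(x)\prod_{j<i}\bigl(1-r\theta_j(t)\bigr)
\ge\frac{F(t)}{F(x)}\sum_ir\theta_i(x)\prod_{j<i}\bigl(1-r\theta_j(x)\bigr)
=F(t)\Bigl(\frac1{F(x)}-1\Bigr).
\label{eq:threshold}
\end{equation}
The rule earns at most $t$, so $t\ge t(1-F(t))+F(t)\int_t^\infty(1/F-1)$. Since $1/F\ge e^{r\Lambda}$, it follows that $\int_t^\infty(e^{r\Lambda}-1)\le t$. Splitting the integral for $K_Y$ at $t$ gives $K_Y(r,w)\le t(1-e^{-rw})+te^{-rw}=t$.
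\end{proof}

\begin{lemma}[Realizing a profile]
\label{lem:realize}
For every profile $Y$, every $q\in(0,1]$, and every $\eta>0$, there is an instance with $\tCR(r)\ge(1-\eta)P_Y(r)/V_Y(r)$ for all $r\in[q,1]$.
\end{lemma}

The proof is a discretization and is given in Appendix~\ref{app:realize}.

\section{Two Rates with a Revealed Subsequence}
\label{sec:two}

\subsection{The tight result}

Fix $0<q<p\le1$, and write $\rho=q/p$, $\brho=1-\rho$, and $m=1+1/\rho>2$. As in~\cite{BJM}, let
\[
f(x)=\frac{1+\rho-\brho x^2}{1-\brho x}=2-\brho\,\frac{(1-x)^2}{1-\brho x}.
\]
On $[0,1]$, $f$ increases strictly from $1+\rho$ to $2$, while $2-\brho x^m$ decreases from $2$ to $1+\rho$. Let $\phi\in(0,1)$ be their unique crossing point and $c$ their common value:
\begin{equation}
(1-\phi)^2=\phi^m(1-\brho\phi),\qquad c=f(\phi)=2-\brho\phi^m.
\label{eq:phi}
\end{equation}

\begin{theorem}[Tight two-rate ratio, revealed subsequence]
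\label{thm:two}
For all $0<q<p\le1$, we have $\tz(q,p)=c$. Moreover, there is $\omega>0$, depending only on $\rho$, such that every instance satisfies
\begin{equation}
\OPT(p)+\omega\,\OPT(q)\le c\,\bigl(\tv(p)+\omega\,\tv(q)\bigr).
\label{eq:linear}
\end{equation}
\end{theorem}

\paragraph{Proof roadmap.}
Inequality~\eqref{eq:linear} implies $\tz(q,p)\le c$. It suffices to prove it for $(q,p)=(\rho,1)$. Indeed, $S_q$ is distributed as a $\rho$-subsample of $S_p$, so we can apply that case to the subsequence $S_p$ and average over $S_p$. (A subsequence with no nonzero item contributes zero to both sides.)

We first move the upper tails of the items to the end of the sequence. The gambler's shortfall at the lower rate is then bounded by a random product $\Delta$. We bound both prophets in terms of the factors of this product, and a martingale links the two bounds.

\subsection{Removing the upper tails}

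In this subsection and the next, $p=1$ and $S=S_\rho$. Put
\[
b_i=v_i(1),\qquad b=b_1,\qquad h_i=b_i-b_{i+1}=\E(X_i-b_{i+1})^+,\qquad Z_i=\min\{X_i,b_{i+1}\}.
\]
Thus $\sum_ih_i=b=\tv(1)$. Define the normalized shortfalls $W_i=(b-Z_i)/(\brho b)\ge0$, and let
\[
\chi_i(t)=\E\min\{W_i,t\},
\qquad
\sigma(T)=\E\min\bigl\{1,\min_{i\in T}W_i\bigr\}\quad(T\subseteq[n]),
\]
with $\sigma(\emptyset)=1$. Starting from $\Delta_{n+1}=1$, set $\Delta_i=\chi_i(\Delta_{i+1})$ if $i\in S$ and $\Delta_i=\Delta_{i+1}$ otherwise. The variable $\Delta=\Delta_1\in[0,1]$ is a function of $S$ alone.

\begin{lemma}
\label{lem:tails}
We have
\[
\OPT(1)\le b\bigl(2-\brho\,\sigma([n])\bigr),\qquad
\OPT(\rho)\le b\bigl(1+\rho-\brho\,\E\sigma(S)\bigr),\qquad
\tv(\rho)\ge b\bigl(1-\brho\,\E\Delta\bigr).
\]
\end{lemma}

\begin{proof}
Since $X_i=Z_i+(X_i-b_{i+1})^+$, every $T$ satisfies $\opt(T)\le b-\brho b\,\sigma(T)+\sum_{i\in T}h_i$. This gives the first two bounds.

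For the third, let $u_i=\val(S\cap\{i,\dots,n\})\le b_i$ and $A_i(t)=\E\max\{Z_i,t\}$. The function $A_i$ is convex, nondecreasing, and $1$-Lipschitz, and $A_i(t)\ge t$. Because $u_{i+1}\le b_{i+1}$, we have $u_i=A_i(u_{i+1})+h_i$ if $i\in S$, and $u_i=u_{i+1}$ otherwise. The variables $u_i'=b(1-\brho\Delta_i)$ obey the same recursion without the term $h_i$, starting from $u'_{n+1}=\rho b$.

Let $H_i=\sum_{j<i}h_j$. We show by backward induction that
\begin{equation}
\E\,\psi(u_i+\rho H_i)\ge\E\,\psi(u_i')\qquad\text{for every convex nondecreasing }\psi.
\label{eq:icx}
\end{equation}
Equality holds at $i=n+1$. For the step, condition on $u_{i+1}=u$. The conditional expectation of $\psi(u_i+\rho H_i)$ is
\begin{align*}
\rho\,\psi\bigl(A_i(u)+h_i+\rho H_i\bigr)+\brho\,\psi(u+\rho H_i)
&\ge\rho\,\psi\bigl(A_i(u)+\rho H_{i+1}\bigr)+\brho\,\psi(u+\rho H_{i+1})\\
&\ge\widehat\psi(u+\rho H_{i+1}),
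\end{align*}
where $\widehat\psi=\rho\,\psi\circ A_i+\brho\,\psi$. The first inequality moves the two arguments toward each other while keeping their weighted mean; they do not cross because $A_i(u)\ge u$. The second uses the Lipschitz bound. The function $\widehat\psi$ is convex and nondecreasing, and $\E\,\widehat\psi(u'_{i+1})=\E\,\psi(u'_i)$, so the induction hypothesis gives~\eqref{eq:icx}. Taking $i=1$ and $\psi(t)=t$ completes the proof.
\end{proof}

\subsection{A martingale linking the two rates}

Let $s_i=\chi_i(\Delta_{i+1})/\Delta_{i+1}\in[0,1]$, with $s_i=1$ if $\Delta_{i+1}=0$. This factor is defined whether or not $i\in S$, and it depends only on $S\cap\{i+1,\dots,n\}$. By construction, $\Delta=\prod_{i\in S}s_i$.

\begin{lemma}[Pathwise bound]
\label{lem:path}
For every outcome of $S$ and every $T\subseteq[n]$, we have $\sigma(T)\ge\Delta\prod_{i\in T}s_i$. In particular, $\sigma(S)\ge\Delta^2$.
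\end{lemma}

\begin{proof}
Fix $S$, and assume $\Delta>0$. The minimum of numbers in $[0,1]$ is at least their product, so independence gives
\[
\sigma(T)\ge\Delta\,\E\prod_{i\in T}\min\{1,W_i/\Delta\}=\Delta\prod_{i\in T}\frac{\chi_i(\Delta)}{\Delta}.
\]
Each factor is at least $s_i$, because $\chi_i(t)/t$ is nonincreasing and $\Delta\le\Delta_{i+1}$.
\end{proof}

Define
\begin{equation}
\mu=\frac{\phi}{c-2\phi},\qquad J(z)=(1-z)+\mu(1-z)^2,\qquad \bar L=1+m\ln(1/\phi).
\label{eq:constants}
\end{equation}
We need the following calculus lemma, which is proved in Appendix~\ref{app:analytic}.

\begin{lemma}[Pointwise inequality]
\label{lem:pointwise}
We have $\mu>0$. For all $0\le\ell\le L\le\infty$,
\begin{equation}
\phi^{-m}e^{-\ell-L}-1+mJ(e^{-\ell}/\phi)\ \ge\ (m-1)\min\{\ell,\bar L\}-\min\{L,\bar L\}.
\label{eq:pointwise}
\end{equation}
\end{lemma}

\begin{lemma}[Tradeoff between the rates]
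\label{lem:tradeoff}
We have $\phi^{-m}\sigma([n])-1+m\,\E J(\Delta/\phi)\ge0$.
\end{lemma}

\begin{proof}
Let $x_i=-\ln s_i\in[0,\infty]$, $\ell=\sum_{i\in S}x_i$, and $L=\sum_{i=1}^nx_i$. Then $\Delta=e^{-\ell}$, and Lemma~\ref{lem:path} gives $\sigma([n])\ge e^{-\ell-L}$ for every outcome of $S$. By Lemma~\ref{lem:pointwise}, it is enough to show that the right side of~\eqref{eq:pointwise} has nonnegative expectation.

For $i=n,\dots,1$, put $\hat x_i=\min\{x_i,\bar L-\sum_{j>i}\hat x_j\}$. Then $\sum_i\hat x_i=\min\{L,\bar L\}$ and $\sum_{i\in S}\hat x_i\le\min\{\ell,\bar L\}$. Since $m-1=1/\rho$, the right side of~\eqref{eq:pointwise} is at least
\[
\sum_{i=1}^n\Bigl(\frac{\mathbf 1_{\{i\in S\}}}{\rho}-1\Bigr)\hat x_i.
\]
Each $\hat x_i$ is bounded and independent of the event $i\in S$, so this sum has mean zero.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
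\textbf{Upper bound.} By~\eqref{eq:phi}, $2-c=\brho\phi^m$ and $1+\rho-c=\brho(\phi^2-c\phi)$. Lemmas~\ref{lem:tails} and~\ref{lem:path} therefore give
\begin{align*}
\OPT(1)-c\,\tv(1)&\le-\brho b\,\phi^m\bigl(\phi^{-m}\sigma([n])-1\bigr),\\
\OPT(\rho)-c\,\tv(\rho)&\le-\brho b\,\E\bigl[\Delta^2-c\Delta-\phi^2+c\phi\bigr]
=-\brho b\,\frac{\phi^2}{\mu}\,\E J(\Delta/\phi).
\end{align*}
Multiply the second line by $\omega=m\mu\phi^{m-2}$ and add the first. The sum is nonpositive by Lemma~\ref{lem:tradeoff}. This proves~\eqref{eq:linear} for $(\rho,1)$, and hence for $(q,p)$.

\medskip
\noindent\textbf{Tightness.} Choose $w_1$ with $e^{-qw_1}=\phi$, and let $a=1-\brho\phi$. Take the profile with $Y(0)=1/p$, slope $1$ on $(0,w_1)$, and slope $a$ on $(w_1,\infty)$. Then $K_Y(p,0)=1$ and $K_Y(q,w_1)=\rho\phi+1-\phi=a$. By~\eqref{eq:ode}, $V_Y(p)=1$ and $V_Y(q)=a$. By~\eqref{eq:P},
\[
P_Y(p)=2-(1-a)\phi^{1/\rho}=c,\qquad P_Y(q)=1+\rho-(1-a)\phi=ca.
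\]
Both ratios equal $c$, so Lemma~\ref{lem:realize} gives $\tz(q,p)\ge c$.
\end{proof}

\paragraph{Comparison with the revealed-rate bound.}
Theorem~2 of~\cite{BJM} states that $\zeta(q,p)=\max_{x\in[0,1]}\min\{f(x),g(x)\}$, where $g(x)=2-\brho x\,\Gamma_{q,p}(x)$. Here $\Gamma_{q,p}(x)$ is the infimum of $\prod_i(1-p\theta_i)$ over finite collections $\theta_i\in[0,1]$ with $\prod_i(1-q\theta_i)\ge x$, and it is continuous in $x$~\cite[Appendix~A]{BJM}.

\begin{corollary}[Strict improvement]
\label{cor:strict}
For all $0<q<p\le1$, we have $\tz(q,p)<\zeta(q,p)$. As $\rho\to0$, we have $2-\tz(\rho,1)\sim\rho\ln(1/\rho)$, whereas $2-\zeta(\rho,1)\le\rho/2$.
\end{corollary}

\begin{proof}
Write $\phi=(1-q\theta)^N$ with $N$ a positive integer and $\theta\in(0,1]$. Bernoulli's inequality gives $\Gamma_{q,p}(\phi)\le(1-p\theta)^N<\phi^{1/\rho}$, so $g(\phi)>c$. Thus $f$ and $g$ both exceed $c$ just to the right of $\phi$.

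For $p=1$ we have $g(1-\rho)=2$ and $f(1-\rho)=2-\rho\brho/(2-\rho)\ge2-\rho/2$. Finally, write $1-\phi=\rho\lambda$, so that~\eqref{eq:phi} reads $\phi^m=\rho\lambda^2/(\lambda+\phi)$. Since $\phi^m\le e^{-\lambda}$, we get $\lambda=O(\ln(1/\rho))$, and hence $\phi^m=e^{-\lambda+o(1)}$. The equation now forces $\lambda\sim\ln(1/\rho)$ and $\phi^m\sim\rho\ln(1/\rho)$.
\end{proof}

\section{Simultaneous Ratios at Many Rates}

Both upper bounds in this section rest on one principle: a profile that gives threshold rules less also gives the prophet less.

\begin{lemma}[Comparison of profiles]
\label{lem:compare}
Let $Y$ and $\widehat Y$ be profiles with $Y(0)=0$. Suppose that for every $w>0$ there is some $r>0$ with $K_Y(r,w)\le K_{\widehat Y}(r,w)$. Then $Y\le\widehat Y$, and hence $P_Y\le P_{\widehat Y}$.
\end{lemma}

\begin{proof}
Suppose that $D=Y-\widehat Y$ is positive at some point $w'$, and let $w$ maximize $D$ on $[0,w']$. Then $w>0$, since $D(0)\le0$. For every $r>0$, the first form of~\eqref{eq:K} gives
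\[
K_Y(r,w)-K_{\widehat Y}(r,w)\ge rD(w)-r(1-e^{-rw})D(w)>0,
\]
a contradiction.
\end{proof}

\subsection{A finite set of rates}

Let $R=\{r_1<\dots<r_k\}\subseteq(0,1]$. Choose finite breakpoints $\mathbf w=(w_1\ge\dots\ge w_{k-1}\ge0)$, and set $w_k=0$ and $w_0=\infty$. For $j=k,k-1,\dots,1$, define
\[
a_j=\frac{r_j}{r_k}e^{-r_jw_j}+\sum_{l>j}a_l\bigl(e^{-r_j(w_j-w_{l-1})}-e^{-r_j(w_j-w_l)}\bigr),
\]
and then put
\[
F_j(\mathbf w)=\frac1{a_j}\Bigl(\frac{r_j}{r_k}+\sum_{l=1}^ka_l\bigl(e^{-r_jw_l}-e^{-r_jw_{l-1}}\bigr)\Bigr),
\qquad
\Xi(R)=\sup_{\mathbf w}\min_jF_j(\mathbf w).
\]
The number $\Xi(R)$ depends only on the ratios between the rates.

\begin{theorem}[Frontier for finitely many rates]
\label{thm:finite}
Every instance has breakpoints $\mathbf w$ with $CR(r_j)\le(1+r_j)F_j(\mathbf w)$ for all $j$. Conversely, for every $\mathbf w$ and $\eta>0$, some instance has $\tCR(r_j)\ge(1-\eta)F_j(\mathbf w)$ for all $j$. Consequently,
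\[
\Xi(R)\le\tz(R)\le\zeta(R)\le(1+r_k)\,\Xi(R),
\]
and both $\tz(\varepsilon R)$ and $\zeta(\varepsilon R)$ tend to $\Xi(R)$ as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
Let $Y_{\mathbf w}$ be the continuous function with $Y_{\mathbf w}(0)=1/r_k$ and slope $a_j$ on $(w_j,w_{j-1})$. The definitions say that $a_j=K_{Y_{\mathbf w}}(r_j,w_j)$ and $F_j(\mathbf w)=P_{Y_{\mathbf w}}(r_j)/a_j$.

\medskip
\noindent\textbf{Lower bound.} We first check that $a_1\le\dots\le a_k$. Suppose that $a_{j+1}\le\dots\le a_k$, and let $Y$ be the profile that agrees with $Y_{\mathbf w}$ on $[0,w_{j+1}]$ and has slope $a_{j+1}$ afterward. It agrees with $Y_{\mathbf w}$ on all of $[0,w_j]$. Take $r=r_{j+1}$ and $a=a_{j+1}$ in~\eqref{eq:ode}. The bracketed function is maximal at $w_{j+1}$, where it vanishes, so $V_Y(r_{j+1})=a_{j+1}$. By~\eqref{eq:Vmono}, $a_j\le V_Y(r_j)\le a_{j+1}$.

Hence $Y_{\mathbf w}$ is a profile, and the same use of~\eqref{eq:ode} gives $V_{Y_{\mathbf w}}(r_j)=a_j$ for all $j$. Lemma~\ref{lem:realize} supplies the instance.

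\medskip
\noindent\textbf{Upper bound.} Scale the instance so that $v(r_k)=1$, let $Y$ be its profile from Lemma~\ref{lem:relax}, and put $d_j=v(r_j)$. Then $d_1<\dots<d_k$ and $d_j\ge r_j/r_k$.

We build a profile $\widehat Y$ from left to right, starting from $\widehat Y(0)=1/r_k$. We maintain $K_{\widehat Y}(r_j,w)\le d_j$ for all $j$, with equality for one \emph{active} index $i$. Initially $i=k$. While $i$ is active, $\widehat Y$ has slope $d_i$. By~\eqref{eq:ode}, every $K_{\widehat Y}(r_j,\cdot)$ then moves monotonically toward the limit $d_i$. The equality for $i$ and the inequalities for $j>i$ are thus preserved. If $i>1$, there is a first point, possibly the current one, at which $K_{\widehat Y}(r_j,w)=d_j$ for some $j<i$. At that point such a $j$ becomes active. Once index $1$ is active, it remains so.

The slopes decrease, so $\widehat Y$ is a profile. Let $w_j$ be the point at which the active index first becomes at most $j$. Then $\widehat Y=Y_{\mathbf w}$, with skipped indices giving empty intervals, and $a_j\le d_j$ for all $j$. At every $w$, the active index satisfies $K_Y(r_i,w)\le v(r_i)=K_{\widehat Y}(r_i,w)$. Lemmas~\ref{lem:relax} and~\ref{lem:compare} now give $CR(r_j)\le(1+r_j)P_{\widehat Y}(r_j)/a_j$.
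\end{proof}

\paragraph{The error factor cannot be dropped.}
For two rates, put $x=e^{-qw_1}$. Then $(F_1,F_2)=(f(x),2-\brho x^m)$, so Theorem~\ref{thm:two} says that $\tz(R)=\Xi(R)$. Away from the diagonal, however, instances can cross this curve even in the revealed-subsequence model. Take $p=1$, with many items of sure value $\rho$, then one of sure value $1$, and then a long shot of mean $1$ split among many items. In the limit, $\tCR(1)=2$, $\tv(\rho)=\rho(2-\rho)$, and $\OPT(\rho)=\tv(\rho)+\rho$. Thus $\tCR(\rho)=1+1/(2-\rho)>f(0)$. This is why the proof of Theorem~\ref{thm:two} has to combine slack from both rates.

\subsection{The tight constant over all rates}

For $0<\beta<1$, let $U_\beta>0$ be the unique solution of the first equation below, and define $c_\infty$ by the second, in which $\Gamma$ is Euler's Gamma function:
\begin{equation}
\sum_{i\ge1}\frac{\beta\,U_\beta^{\,i}}{i!\,(i-\beta)}=1,
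\qquad\qquad
c_\infty=\sup_{0<\beta<1}\Gamma(1-\beta)\,U_\beta^{\,\beta}.
\label{eq:cinf}
\end{equation}
Numerically, $c_\infty\approx1.648$, attained near $\beta=0.56$.

\begin{theorem}[Tight constant over all rates]
\label{thm:all}
Every nonempty set $R\subseteq(0,1]$ with $\inf R>0$ satisfies $\zeta(R)\ge\tz(R)\ge c_\infty$. Conversely, there is an absolute constant $C$ such that
\[
\zeta([q,p])\le c_\infty+\frac{C}{\ln(p/q)}\qquad\text{for all }0<q<p\le1,
\]
and for every $k$ some set $R$ of $k$ rates has $\zeta(R)\le c_\infty+C/\sqrt k$.
\end{theorem}

\paragraph{Proof idea.}
A power-law profile has the same ratio at every rate, which gives the lower bound. For the upper bound, we cover the gambler's value curve by a mixture of powers of $r$ whose dominant exponent moves slowly from $0$ to $1$. Near the rate where the two curves touch, the mixture is almost a single power. Lemma~\ref{lem:compare} then shows that the instance is hardly worse than a power law at that rate.

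\paragraph{Power-law profiles.}
For $\beta\in[0,1]$, let $Y_\beta(w)=w^{1-\beta}/\Gamma(2-\beta)$, with $Y_1\equiv1$. By~\eqref{eq:P} and~\eqref{eq:Kscaled},
\begin{equation}
P_{Y_\beta}(r)=r^\beta,\qquad K_{Y_\beta}(r,U/r)=r^\beta\kappa(\beta,U),
\label{eq:power}
\end{equation}
where
\[
\kappa(\beta,U)=\frac{e^{-U}U^{1-\beta}}{\Gamma(2-\beta)}\Bigl(1+\sum_{i\ge1}\frac{(1-\beta)U^i}{i!\,(i+1-\beta)}\Bigr).
\]
This function is positive and smooth on $[0,1]\times(0,\infty)$, with $\kappa(0,U)=1-e^{-U}$ and $\kappa(1,U)=e^{-U}$. For $0<\beta<1$, \eqref{eq:ode} gives
\[
\partial_U\kappa=\frac{U^{-\beta}}{\Gamma(1-\beta)}-\kappa
=\frac{e^{-U}U^{-\beta}}{\Gamma(1-\beta)}\Bigl(1-\sum_{i\ge1}\frac{\beta U^i}{i!\,(i-\beta)}\Bigr).
\]
So $\kappa(\beta,\cdot)$ is maximized at $U_\beta$, and for every $r>0$,
\begin{equation}
\frac{P_{Y_\beta}(r)}{V_{Y_\beta}(r)}=\frac1{\kappa(\beta,U_\beta)}=\Gamma(1-\beta)\,U_\beta^{\,\beta}.
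\label{eq:powerratio}
\end{equation}

\begin{lemma}[Mixtures of powers]
\label{lem:mixture}
There is a constant $C_0$ such that, for every random variable $B$ with values in $[0,1]$, some $U>0$ satisfies $\E[1/\kappa(B,U)]\le c_\infty+C_0\operatorname{Var}(B)$.
\end{lemma}

\begin{proof}
From~\eqref{eq:cinf}, $U_{1/2}>0.8$, so $c_\infty>\sqrt{0.8\pi}>3/2$. Hence $1/\kappa(\beta,2)\le c_\infty$ for $\beta$ near $0$, and $1/\kappa(\beta,1/4)\le c_\infty$ for $\beta$ near $1$. On the remaining compact range we use $U_\beta$, which is continuous in $\beta$. Thus there is a compact interval $I\subset(0,\infty)$ such that every $\beta\in[0,1]$ has some $U\in I$ with $1/\kappa(\beta,U)\le c_\infty$. Choose this $U$ for $\beta=\E B$, and expand $1/\kappa(\cdot,U)$ about $\E B$. The linear term has mean zero, and the second derivative is bounded on $[0,1]\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
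The lower bound follows from~\eqref{eq:powerratio} and Lemma~\ref{lem:realize}. For the upper bounds, let $N$ be a positive integer, suppose that $\bar q:=qe^{6N^2}\le N^{-2}$, and consider the grid
\[
R_N=\{qe^{i/N^2}:i=0,1,\dots,6N^4\}.
\]
We show that $\zeta(R_N)\le c_\infty+O(N^{-2})$ with an absolute implied constant. This suffices. The interval $[q,p]$ contains such a grid whenever $7N^2\le\ln(p/q)$, the grid has $6N^4+1$ points, and adding rates cannot increase $\zeta$. Bounded values of $p/q$ and $k$ are covered by $\zeta\le2$.

\medskip
\noindent\textbf{Covering the value curve.} Fix an instance with profile $Y$ from Lemma~\ref{lem:relax}. Put $r_0=qe^{2N^2}$ and
\[
T(r)=\sum_{j=0}^NT_j(r),\qquad T_j(r)=e^{-j^2}(r/r_0)^{j/N}.
\]
Let $M$ be the maximum of $V_Y/T$ on $R_N$, attained at $r_*$, and let $M'=e^{1/N^2}M$. We claim that
\begin{equation}
V_Y(r)\le M'\,T(r)\qquad\text{for all }r>0.
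\label{eq:cover}
\end{equation}
We use~\eqref{eq:Vmono} in three ranges. For $r\in[q,\bar q]$, let $r'$ be the largest grid point not exceeding $r$. Then $V_Y(r)\le e^{1/N^2}V_Y(r')\le M'T(r')\le M'T(r)$. For the other two ranges, note that
\[
\frac{T(q)}{T_0(q)}=\frac{T(\bar q)}{T_N(\bar q)}=\sum_{j=0}^Ne^{-j^2-2Nj}\le1+e^{-2N}\le e^{1/N^2}.
\]
If $r<q$, then $V_Y(r)\le V_Y(q)\le M'T_0(r)$, since $T_0$ is constant. If $r>\bar q$, then $V_Y(r)\le(r/\bar q)V_Y(\bar q)\le M'T_N(r)$, since $T_N$ is linear. This proves~\eqref{eq:cover}.

\medskip
\noindent\textbf{The exponent at the touching rate.} Let $B$ equal $j/N$ with probability $T_j(r_*)/T(r_*)$. Writing $r_*=r_0e^{2Nt}$, these probabilities are proportional to $e^{-(j-t)^2}$. Let $j_0$ be an element of $\{0,\dots,N\}$ nearest to $t$. If $|j-j_0|=d$, then $(j-t)^2-(j_0-t)^2\ge d^2-d$. Therefore
\[
\operatorname{Var}(B)\le\frac2{N^2}\sum_{d\ge1}d^2e^{-d(d-1)}\le\frac4{N^2}.
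\]

\medskip
\noindent\textbf{Comparison.} Take $U$ from Lemma~\ref{lem:mixture} for this $B$, and define the profile
\[
\widehat Y=M'\sum_{j=0}^N\frac{T_j(1)}{\kappa(j/N,U)}\,Y_{j/N}.
\]
By~\eqref{eq:power} and~\eqref{eq:cover}, $K_{\widehat Y}(r,U/r)=M'T(r)\ge K_Y(r,U/r)$ for all $r>0$. Since $U/r$ takes every positive value, Lemma~\ref{lem:compare} applies and gives
\[
P_Y(r_*)\le P_{\widehat Y}(r_*)=M'T(r_*)\,\E\Bigl[\frac1{\kappa(B,U)}\Bigr]
\le e^{1/N^2}V_Y(r_*)\Bigl(c_\infty+\frac{4C_0}{N^2}\Bigr).
\]
As $r_*\le N^{-2}$, Lemma~\ref{lem:relax} yields $CR(r_*)\le c_\infty+O(N^{-2})$.
\end{proof}

\section{Conclusion and Discussion}

Together with~\cite{BJM}, Theorem~\ref{thm:two} determines the two-rate simultaneous ratio in both models and shows that the two values always differ. The difference disappears when the rates are small or fill a wide range. In the latter case the ratio falls to $c_\infty$ and no further, because power-law instances look the same at every scale.

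For three or more fixed rates, we have determined the simultaneous ratio only up to the factor $1+\max R$. Does $\tz(R)=\Xi(R)$ hold for every finite $R$, as it does for two rates? Our proof uses explicit properties of the crossing point $\phi$, and the example after Theorem~\ref{thm:finite} shows that the corresponding statement for the whole frontier is false. We also do not know the optimal order of the error terms in Theorem~\ref{thm:all}.

\appendix

\section{Proof of the Pointwise Inequality}
\label{app:analytic}

We keep the notation of~\eqref{eq:phi} and~\eqref{eq:constants}, and set
\[
a=1-\brho\phi\in(\rho,1),\qquad y=\phi^{1-m/2}>1,\qquad z_0=\frac1y,\qquad z_1=\frac{e^{-\bar L}}{\phi}=\frac{\phi}{ey^2}.
\]
Thus $0<z_1<z_0<1$.

\subsection{Analytic bounds}

\begin{lemma}
\label{lem:parameters}
We have $2\mu z_0\ge1$ and $mJ(z_1)\ge1+(m-2)\bar L$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:phi} says that $(1-\phi)/\phi=\sqrt a/y$. Since $\brho(1-\phi)=a-\rho$, it also gives
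\[
c-2\phi=2(1-\phi)-\frac{\brho(1-\phi)^2}{a}=(1-\phi)\Bigl(1+\frac\rho a\Bigr)>0.
\]
Using $(1-\sqrt a)(\sqrt a-\rho)\ge0$, we obtain
\begin{equation}
0<\frac1\mu=\frac{\sqrt a+\rho/\sqrt a}{y}\le\frac{1+\rho}{y}.
\label{eq:mu}
\end{equation}
This proves the first claim.

Let $t=2\ln y=(m-2)\ln(1/\phi)$. The second claim is equivalent to $\mu(1-z_1)^2\ge z_1+t-1/m$. It therefore follows from
\begin{equation}
z_1\Bigl(2+\frac1\mu\Bigr)+\frac{t-1/m}{\mu}\le1.
\label{eq:goal}
\end{equation}
The first term equals $z_1c/\phi\le2/(ey^2)$. To bound the second, note that
\[
\rho t=\brho\ln(1/\phi)\le\frac{1-\phi}\phi\le\frac1y=e^{-t/2}.
\]
For $t\ge1$ this gives $\rho(t-1)\le(1-1/t)e^{-t/2}\le1/(2e)$, the maximum being at $t=2$. The bound $\rho(t-1)\le1/(2e)$ is trivial for $t<1$. If $t\ge1/m$, then~\eqref{eq:mu} and $(1+\rho)/m=\rho$ yield
\[
\frac{t-1/m}{\mu}\le\frac{t+\rho(t-1)}{y}\le\frac{2\ln y+1/(2e)}{y}.
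\]
If $t<1/m$, the left side is negative and the final bound still holds. So~\eqref{eq:goal} follows from
\[
y-\frac2{ey}-2\ln y\ge\frac1{2e}\qquad(y\ge1).
\]
The derivative of the left side is $(y^2-2y+2/e)/y^2$, so its minimum on $[1,\infty)$ is at $y=1+d$, where $d=\sqrt{1-2/e}>1/2$. The minimum value is
\[
2\bigl(d-\ln(1+d)\bigr)>1-2\ln(3/2)>0.189>\frac1{2e}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pointwise}}

Positivity of $\mu$ is part of~\eqref{eq:mu}. Put $z=e^{-\ell}/\phi$ and $\ell_*=\ln(1/\phi)$. Then $\ell=\ell_*-\ln z$ and $\bar L=1+m\ell_*$. The points $z=z_0$ and $z=z_1$ correspond to $\ell=m\ell_*/2$ and $\ell=\bar L$.

\paragraph{Case 1: $z\ge z_0$.}
Let $G(z)=J(z)+\ln z$. Then $G(1)=0$ and $G'(z)=(1-z)(1/z-2\mu)$. Since $2\mu z_0\ge1$, the function $G$ is nonincreasing on $[z_0,1]$ and nondecreasing on $[1,\infty)$. Hence $J(z)\ge\ell-\ell_*$. By $e^x-1\ge\max\{x,-1\}$ with $x=m\ell_*-\ell-L$, the left side of~\eqref{eq:pointwise} is at least
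\[
m\ell-\min\{\ell+L,\bar L\}\ge(m-1)\ell-\min\{L,\bar L\}.
\]

\paragraph{Case 2: $z\le z_1$.}
Here $L\ge\ell\ge\bar L$, so the right side of~\eqref{eq:pointwise} is $(m-2)\bar L$. Since $J$ decreases on $[0,1]$, the left side is at least $mJ(z_1)-1$. Lemma~\ref{lem:parameters} settles this case.

\paragraph{Case 3: $z_1<z<z_0$.}
If $L<\bar L$, the difference between the two sides of~\eqref{eq:pointwise} depends on $L$ through $e^{m\ell_*-\ell-L}+L$. This is nondecreasing for $L\ge\ell$, because $2\ell\ge m\ell_*$. The difference is therefore at least its value at $L=\ell$, which is
\[
Q_1(z)=z^2/z_0^2-1+mJ(z)-(m-2)(\ell_*-\ln z).
\]
If $L\ge\bar L$, the difference is at least its value at $L=\infty$, which is
\[
Q_2(z)=\bar L-1+mJ(z)-(m-1)(\ell_*-\ln z).
\]
Cases 1 and 2 show that $Q_1$ and $Q_2$ are nonnegative at $z_0$ and at $z_1$. Moreover,
\[
zQ_1'(z)=2z^2/z_0^2+mzJ'(z)+m-2,\qquad zQ_2'(z)=mzJ'(z)+m-1
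\]
are convex quadratics that are positive at $0$. At $z_0$ they equal $mz_0G'(z_0)$ and $mz_0G'(z_0)-1$, and both values are nonpositive. Thus each $Q_i$ first increases and then does not increase on $(0,z_0]$. Its minimum on $[z_1,z_0]$ is attained at an endpoint, and so is nonnegative. \qed

\section{Realizing Profiles as Instances}
\label{app:realize}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
The functions $P_Y$ and $V_Y$ are positive and continuous on $[q,1]$, while $\OPT$ and $\tv$ are nondecreasing. By taking a fine grid, it suffices to achieve $\OPT\ge(1-\eta')P_Y$ and $\tv\le(1+\eta')V_Y$ at finitely many given rates, for an arbitrary $\eta'>0$.

We first simplify the profile. Replace the constant part $Y(0)$ by $Y(0)\min\{1,w/\delta\}$. By~\eqref{eq:K}, this multiplies $V_Y(r)$ by at most $e^\delta$ for $r\le1$, and the change in $P_Y(r)$ vanishes as $\delta\to0$. Next replace $Y'$ by a smaller nonincreasing step function with finitely many steps and bounded support. This does not increase $V_Y$. By monotone convergence, the loss in $P_Y$ can be made arbitrarily small. So we may assume that $Y(0)=0$ and that $Y'$ takes values $x_1>\dots>x_l>0$ on consecutive intervals of lengths $\lambda_1,\dots,\lambda_l$, after which it vanishes.

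The instance consists of blocks $l,l-1,\dots,1$, in this order. Block $j$ has $N$ independent items, each equal to $x_j$ with probability $\lambda_j/N$ and to $0$ otherwise. Let $N_j$ be the number of its items in $S_r$. Given $S_r$, the block shows no positive value with probability $\pi_j=(1-\lambda_j/N)^{N_j}$. As $N\to\infty$, $\pi_j\to e^{-r\lambda_j}$ in probability.

Given $S_r$, an optimal gambler accepts the first positive value in block $j$ if the continuation value after the block is at most $x_j$, and skips the block otherwise. Continuation values decrease in time while the offered values increase, so the skipped blocks form a prefix. Therefore
\[
\opt(S_r)=\sum_{i=1}^lx_i(1-\pi_i)\prod_{h<i}\pi_h,
\qquad
\val(S_r)=\max_{j\le l}\ \sum_{i=1}^jx_i(1-\pi_i)\prod_{i<h\le j}\pi_h.
\]
By bounded convergence, $\OPT(r)\to P_Y(r)$ and $\tv(r)\to\max_jK_Y(r,\lambda_1+\dots+\lambda_j)\le V_Y(r)$.
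\end{proof}

\end{document}
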